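\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bk}{\backslash}
\newcommand{\vep}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Curvature and vertical integrals]{Positive curvature and vertical
integrals of the Velling-Kirillov metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teo showed that the second variation of spherical area defines a K\"ahler
metric on the universal Teichm\"uller curve. She also showed that the vertical
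integral of the square of its K\"ahler form $\kappa$ is the Weil-Petersson form
$\omega_{WP}$, when the Fuchsian group is trivial or cofinite. We strengthen
both statements. The sectional curvatures of the metric fill exactly the
interval $(1,\infty)$, and its holomorphic sectional curvature is at least $5$,
with equality only in the vertical direction. This proves a conjecture of
Bauer, Kolev and Preston, with the optimal constant. For every Fuchsian group
and every $n$, the vertical integral of $\kappa^{n+1}$ converges on square
integrable tangent vectors and is at most $C^n(n!)^{-2}\omega_{WP}^n$, where
$C$ is an absolute constant. This order is optimal, and for $n=1$ the integral
equals $\omega_{WP}$.
\end{abstract}
\maketitle

\section{Introduction}

Denote by $\cT(1)\to T(1)$ the universal Teichm\"uller curve over the universal
Teichm\"uller space. A point of $\cT(1)$ is represented by a univalent function
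$f$ on the unit disc $\Delta$ that extends quasiconformally and satisfies
$f(0)=0$, $f'(0)=1$. Developing an idea of Velling, Teo \cite{Teo} computed the
second variation of the spherical area of $f(\Delta)$ at the identity. Divided
by $2\pi$, it is Kirillov's Hermitian form
\begin{equation}\label{VK}
\|X\|^2=\sum_{n\ge1}n|c_n|^2,\qquad
X=\sum_{n\ne0}c_ne^{in\theta}\frac{\partial}{\partial\theta}.
\end{equation}
Her main theorem has two parts. First, the right translates of \eqref{VK} form
a K\"ahler metric on $\cT(1)$, the Velling-Kirillov metric, which extends
Kirillov's metric on $\Diff_+(S^1)/S^1$. Second, let $\kappa$ be its K\"ahler
form, and on the Teichm\"uller space $T(\Gamma)$ of a Fuchsian group $\Gamma$
put
\[
\kappa_n=\iint\limits_{\text{fiber}}\kappa^{n+1}.
\]
Then $\kappa_1=\omega_{WP}$ if $\Gamma$ is cofinite, and also on $H^{3/2}$
vectors if $\Gamma$ is trivial.

Takhtajan and Teo \cite{TT} later identified $\kappa$, up to a constant, with
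the Chern form of the vertical tangent bundle. The $\kappa_n$ are therefore
Mumford-Morita-Miller forms. For trivial $\Gamma$ they proved that all the
$\kappa_n$ converge, and expressed them through the resolvent of the Laplacian,
as Wolpert \cite{W86} had done for compact surfaces. Curvature formulas for
$\Diff_+(S^1)/S^1$ go back to Kirillov and Yur'ev \cite{KY} and to Bowick and
Rajeev \cite{BR}; see also \cite{GL}. They left the sign of the sectional
curvature of \eqref{VK} undetermined. Bauer, Kolev and Preston \cite{BKP}
conjectured that it is positive. We know of no earlier proof of this conjecture.

We sharpen the first part of Teo's theorem in Theorem \ref{curvature}. If $X,Y$
are orthonormal and $J$ is the complex structure, then the sectional curvature
$K$ of the Velling-Kirillov metric satisfies
\[
K(X,Y)>1,\qquad K(X,JX)\ge5.
\]
Both constants are optimal, and $K(X,JX)=5$ exactly when $X$ is vertical. On
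$\Diff_+(S^1)/S^1$, where the conjecture was posed, $K$ is the curvature of the
Levi-Civita connection. We show that the curvature tensor extends continuously
to all tangent vectors of $\cT(1)$, and on $\cT(1)$ we define $K$ by this
extension.

We extend the second part to all Fuchsian groups and all powers of $\kappa$ in
Theorems \ref{square} and \ref{powers}. The group may have torsion, be
infinitely generated, and have arbitrarily short translation lengths. We prove
that
\begin{equation}\label{intro}
\kappa_1=\omega_{WP},\qquad 0<\kappa_n\le\frac{C^n}{(n!)^2}\,\omega_{WP}^n,
\end{equation}
where the inequality holds on every complex $n$-plane of vectors of finite
Weil-Petersson norm, and $C$ is an absolute constant. The factor $(n!)^{-2}$ is
optimal, but we do not determine the best $C$. The identity in \eqref{intro}
follows quickly from the resolvent formula, and the main point is the uniform
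inequality. It rests on Theorem \ref{eigen}: for $j\ge2$, the $j$-th eigenvalue
of the horizontal Velling-Kirillov metric relative to the Weil-Petersson metric
is at most $C/j^2$, at every point of every hyperbolic surface.

Section 2 fixes notation and recalls what we need from \cite{Teo}. Section 3
treats the curvature, and Section 4 the vertical integrals. The appendix
extends the curvature tensor to $\cT(1)$. The letters $c$ and $C$ denote
positive absolute constants, which may change from line to line.

\section{The Universal Teichm\"uller Curve}

\subsection{Tangent spaces and metrics}
The tangent space of $\cT(1)$ at the origin consists of the real vector fields
on $S^1$ of mean zero in the Zygmund class. The smooth ones are tangent to
$\Diff_+(S^1)/S^1$. Put $e_n=e^{in\theta}\partial/\partial\theta$. We write
$X=a+\ov a$ and $Y=b+\ov b$, where $a=\sum_{n\ge1}a_ne_n$ and
$b=\sum_{n\ge1}b_ne_n$. Then $J$ multiplies $a$ by $i$, and the metric is
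\[
(X,Y)=\re\la a,b\ra,\qquad \la a,b\ra=\sum_{n\ge1}na_n\ov{b_n}.
\]
The vector $X$ is vertical if $a\in\mathbb{C}e_1$.

Let $dA_H=4(1-|z|^2)^{-2}dxdy$. For $Q$ holomorphic on $\Delta$ put
\[
h_Q(z)=\tfrac1{16}|Q(z)|^2(1-|z|^2)^4 .
\]
The tangent space of $T(\Gamma)$ at the origin is the space
$A_\infty(\Delta,\Gamma)$ of $\Gamma$-invariant holomorphic quadratic
differentials $Q$ with $h_Q$ bounded. The Weil-Petersson norm is given by
\[
\|Q\|_{WP}^2=\iint\limits_{\Gamma\bk\Delta}h_Q\,dA_H,
\]
and $\cH(\Gamma)\subset A_\infty(\Delta,\Gamma)$ is the subspace on which it is
finite. Velling's Hermitian form is
\[
\|Q\|_S^2=\sum_{m\ge2}m|a_m|^2,\qquad Q(z)=\sum_{m\ge2}(m^3-m)a_mz^{m-2}.
\]
For $w\in\Delta$ we set
\[
g_w(Q)=\|Q_w\|_S^2,\qquad Q_w=(Q\circ\gamma_w)(\gamma_w')^2,\qquad
\gamma_w(z)=\frac{z+w}{1+\ov wz}.
\]
Note that $h_{Q_w}=h_Q\circ\gamma_w$.

\subsection{Vertical integration}
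We use the following facts from \cite[Section 4]{Teo}, valid for every Fuchsian
group. The form $\kappa$ descends to the Teichm\"uller curve over $T(\Gamma)$.
The fiber over the origin is parametrized by $w\in\Gamma\bk\Delta$, and
$\kappa$ induces on it the area form $\frac14dA_H$. The horizontal lift of $Q$
at $w$ is orthogonal to the fiber and has squared norm $g_w(Q)$.

Let $E\subset\cH(\Gamma)$ be a complex subspace of dimension $n$. Splitting
$\kappa$ into its horizontal and vertical parts and using the binomial formula,
we get
\begin{equation}\label{det}
\kappa_n|_E=\Biggl(\frac{n+1}{4}\iint\limits_{\Gamma\bk\Delta}
\det(g_w|_E)\,dA_H(w)\Biggr)\omega_{WP}^n|_E .
\end{equation}
Determinants, traces and eigenvalues are always taken relative to the
Weil-Petersson inner product. A right translation carries any point of
$T(\Gamma)$ to the origin of the Teichm\"uller space of another Fuchsian group,
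preserving $\kappa$ and $\omega_{WP}$. We may therefore work at the origin
throughout.

\section{Curvature of the Velling-Kirillov Metric}

\subsection{The curvature tensor}
We use Nomizu's description of invariant connections \cite[Chapter X]{KN}. An
invariant connection on $\Diff_+(S^1)/S^1$ is given by a rotation equivariant
linear map $\Lambda$ from vector fields to operators on the mean zero fields,
with $\Lambda(e_0)=\operatorname{ad}e_0$. It is the Levi-Civita connection if
each $\Lambda(X)$ is skew and $\Lambda(X)Y-\Lambda(Y)X$ is the mean zero part
of $[X,Y]$. Its curvature is
\[
R(X,Y)=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]),
\]
and $K(X,Y)=(R(X,Y)Y,X)$ for orthonormal $X,Y$. Here
$[e_m,e_n]=i(n-m)e_{m+n}$. The opposite sign convention for the bracket changes
$\Lambda$ to $-\Lambda$ and does not affect $R$.

For $m\ge0$ and $n\ge1$ define
\[
L_me_n=\begin{cases}(n+m)e_{n-m},&n>m,\\0,&n\le m,\end{cases}
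\qquad L_{-m}e_n=\frac{n(n+2m)}{n+m}\,e_{n+m}.
\]
Then $L_{-m}$ is the adjoint of $L_m$. For a real field $X=\sum c_me_m$, let
$\Lambda(X)$ act on $Y=b+\ov b$ by $b\mapsto i\sum c_mL_{-m}b$. This operator
is skew-Hermitian, and it is defined for all smooth $X$ and $Y$. By complex
bilinearity, it suffices to check the positive frequency part of the torsion
condition on pairs of basis vectors. For $m,n\ge1$ we have
\[
iL_{-m}e_n-iL_{-n}e_m=i(n-m)e_{m+n},
\]
and $iL_me_n$ is the positive frequency part of $[e_{-m},e_n]$. For the pair
$e_{-m},e_{-n}$ both sides vanish. Hence $\Lambda$ is the Levi-Civita
connection.

For $m,p\ge1$ we have $[L_m,L_p]=(m-p)L_{m+p}$. This relation and its adjoint
give $R(e_{-m},e_{-p})=R(e_m,e_p)=0$. On positive frequencies, the remaining
components are
\[
R_{mp}:=R(e_m,e_{-p})=[L_p,L_{-m}]-(m+p)L_{p-m}.
\]

Let $X,Y$ be trigonometric polynomials. We introduce the Hermitian matrix $\xi$
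and its diagonals $x^k$, $k\ge0$:
\[
\xi_{mp}=i(a_m\ov{b_p}-b_m\ov{a_p}),\qquad x^k=(\xi_{m,m+k})_{m\ge1}.
\]
Put $\epsilon_0=1$ and $\epsilon_k=2$ for $k\ge1$. For a finitely supported
sequence $x=(x_m)_{m\ge1}$ put
\begin{align*}
M_k(x)&=\sum_{m,q\ge1}\Bigl(\frac{m^2q^2}{m+q+k}
+(m+q+2k)\min(m,q)^2\Bigr)x_m\ov{x_q},\\
N_k(x)&=\sum_{m\ge1}m(m+k)|x_m|^2 .
\end{align*}

\begin{lemma}\label{formula}
We have
\begin{align*}
2\,(R(X,Y)Y,X)&=\sum_{k\ge0}\epsilon_kM_k(x^k),\\
2\|X\|^2\|Y\|^2-2(X,Y)^2+2(JX,Y)^2&=\sum_{k\ge0}\epsilon_kN_k(x^k).
\end{align*}
\end{lemma}

\begin{proof}
The second sum equals
$\sum mp|\xi_{mp}|^2=2\|X\|^2\|Y\|^2-2\re(\la a,b\ra^2)$, which gives the
second identity.

The operator $R(X,Y)=-i\sum\xi_{mp}R_{mp}$ is skew-Hermitian. So if $\xi'$ is
the matrix of another pair $X',Y'$, then
\begin{equation}\label{polar}
(R(X,Y)Y',X')=\frac12\sum_{m,n,p,q}\la R_{mp}e_n,e_q\ra\,\xi_{mp}\xi'_{nq}.
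\end{equation}
Only terms with $p-m=n-q$ occur. Let $p=m+k$ and $n=q+k$ with $k\ge0$, and put
$s=m+q+k$. Then
\[
\la R_{mp}e_n,e_q\ra=\frac{(s^2-m^2)\,q(2s-q)}{s}
-(m+q+2k)(q^2-m^2)_+-(2m+k)(q+2k)q .
\]
The first and third terms add up to $m^2q^2/s+(m+q+2k)q^2$. Hence the total is
the coefficient in $M_k$. For $\xi'=\xi$ we have
$\xi_{mp}\xi_{nq}=x^k_m\ov{x^k_q}$. Since $R_{pm}$ is the adjoint of $R_{mp}$,
the terms with $p-m=-k$ give the same sum as those with $p-m=k$.
\end{proof}

Given $x$, define
\[
S_j=\sum_{m\ge j}x_m,\qquad T_j=\sum_{m\ge j}mx_m,\qquad U_j=S_j+S_{j+1}.
\]
With $\mu=\min(m,q)$ we have $(m+q+2k)\mu^2=\mu^3+2k\mu^2+mq\mu$. Writing each
power of $\mu$ as a telescoping sum over $j\le\mu$, we obtain
\begin{equation}\label{squares}
\begin{split}
M_k(x)={}&\int_0^1\Bigl|\sum_m m^2x_mt^m\Bigr|^2t^{k-1}dt\\
&+\sum_{j\ge1}\bigl(3j^2-3j+1+2k(2j-1)\bigr)|S_j|^2+\sum_{j\ge1}|T_j|^2 .
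\end{split}
\end{equation}
This already shows that the sectional curvature is positive.

\subsection{The optimal lower bounds}
We shall use the parallelogram law in the form
\begin{equation}\label{par}
\sum_{j\ge1}w_j\bigl(|y_j-y_{j+1}|^2+|y_j+y_{j+1}|^2\bigr)
=2\sum_{j\ge1}(w_j+w_{j-1})|y_j|^2,\qquad w_0:=0 .
\end{equation}
Taking $y=S$ and $w_j=j(j+k)$, and comparing with \eqref{squares}, we get
\begin{equation}\label{half}
N_k(x)\le\sum_{j\ge1}\bigl(4j^2-4j+2+2k(2j-1)\bigr)|S_j|^2\le2M_k(x).
\end{equation}
To remove the factor $2$ we use that $\xi$ has rank at most two. Set
\[
P_k(x)=\sum_{j\ge1}j(j+k)|x_j+x_{j+1}|^2-\sum_{j\ge1}|x_j|^2 .
\]

\begin{lemma}\label{plucker}
Let $\sigma=\sum_m\xi_{mm}$. Then
$\sum_{k\ge0}\epsilon_kP_k(x^k)\ge-\frac12\sigma^2$.
\end{lemma}

\begin{proof}
Put $\eta_{mn}=a_mb_n-a_nb_m$ and $\tau=\sum_m m\xi_{mm}$. The numbers $\sigma$
and $\tau$ are real. Expanding both sides shows that
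\[
\eta_{mn}\ov{\eta_{pq}}=\xi_{mq}\xi_{np}-\xi_{mp}\xi_{nq}.
\]
Hence the nonnegative number $\sum_{m,n\ge1}mn|\eta_{m+1,n}+\eta_{m,n+1}|^2$
equals
\begin{multline*}
\sum_{m,n}(2mn-m-n)|\xi_{mn}|^2+2\re\sum_{m,n}mn\,\xi_{m+1,n+1}\ov{\xi_{mn}}\\
-2\tau(\tau-\sigma)-2\Bigl|\sum_m m\xi_{m,m+1}\Bigr|^2 .
\end{multline*}
Since $2mn-m-n=mn+(m-1)(n-1)-1$, the first line is
\[
\sum_{m,n}mn|\xi_{mn}+\xi_{m+1,n+1}|^2-\sum_{m,n}|\xi_{mn}|^2
=\sum_{k\ge0}\epsilon_kP_k(x^k).
\]
It is therefore at least $2\tau(\tau-\sigma)\ge-\frac12\sigma^2$.
\end{proof}

\begin{remark}
The idea of improving a sectional curvature bound by adding Pl\"ucker relations
to the curvature operator is due to Thorpe \cite{Th}.
\end{remark}

\begin{lemma}\label{diagonal}
For every $k\ge0$ and every finitely supported $x$,
\[
M_k(x)-N_k(x)-\tfrac18P_k(x)\ge\tfrac1{16}|S_1|^2+F(x),
\]
where
\[
F(x)=\tfrac7{48}|S_1+2S_2|^2+\tfrac38|S_2|^2+\tfrac18\sum_{j\ge2}|U_j|^2 .
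\]
\end{lemma}

\begin{proof}
We discard the integral in \eqref{squares} and apply \eqref{par} three times.
With $y=S$ and $w_j=\frac34j^2+kj-\frac18$, it shows that the middle term of
\eqref{squares} equals
\[
\sum_j\bigl(\tfrac34j^2+kj-\tfrac18\bigr)\bigl(|x_j|^2+|U_j|^2\bigr)
-\tfrac14|S_1|^2 .
\]
With $y=T$ and $w_j=\frac14$, it gives
\[
\sum_j|T_j|^2-\tfrac14\sum_jj^2|x_j|^2
\ge\tfrac14|T_1+T_2|^2+\tfrac12|T_1|^2\ge\tfrac1{12}|x_1|^2 .
\]
The last step is the Cauchy-Schwarz inequality for $x_1=2T_1-(T_1+T_2)$.
With $y=U$ and $w_j=j(j+k)$, since $U_j-U_{j+1}=x_j+x_{j+1}$, it gives
\[
P_k(x)\le\sum_j(4j^2-4j+2+4kj)|U_j|^2-\sum_j|x_j|^2 .
\]
Combining the three and dropping $\frac k2\sum j|U_j|^2$, we find
\begin{equation}\label{combined}
M_k-N_k-\tfrac18P_k\ge\sum_{j\ge1}\frac{2j^2+4j-3}{8}|U_j|^2
+\tfrac1{12}|x_1|^2-\tfrac14|S_1|^2 .
\end{equation}
For $j\ge2$ the coefficient of $|U_j|^2$ is at least $\frac14j(j+1)+\frac18$.
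Since $S_2=\sum_{j\ge2}(-1)^jU_j$ and $\sum_{j\ge2}\frac4{j(j+1)}=2$, we have
\[
\sum_{j\ge2}\tfrac14j(j+1)|U_j|^2\ge\tfrac12|S_2|^2 .
\]
So the right side of \eqref{combined} is at least
\[
\tfrac38|S_1+S_2|^2+\tfrac12|S_2|^2+\tfrac1{12}|S_1-S_2|^2-\tfrac14|S_1|^2
+\tfrac18\sum_{j\ge2}|U_j|^2,
\]
which equals $\frac1{16}|S_1|^2+F(x)$.
\end{proof}

\begin{theorem}\label{curvature}
Let $X,Y$ be tangent vectors to $\Diff_+(S^1)/S^1$ or to $\cT(1)$, orthonormal
for the Velling-Kirillov metric.
\begin{enumerate}
\item $K(X,Y)>1+(JX,Y)^2$.
\item $K(X,JX)\ge5$, with equality if and only if $X$ is vertical.
\item Every number in $(1,\infty)$ is the sectional curvature of a plane
spanned by trigonometric polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) First let $X,Y$ be trigonometric polynomials. Apply Lemma \ref{diagonal} to
each $x^k$, multiply by $\epsilon_k$ and sum. The number $S_1$ for $x^0$ is
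$\sigma$, so Lemmas \ref{formula} and \ref{plucker} give
\begin{equation}\label{gap}
K(X,Y)-1-(JX,Y)^2\ge\frac12\sum_{k\ge0}\epsilon_kF(x^k).
\end{equation}
For general $X,Y$, apply this to their orthonormalized Fourier partial sums.
The left side converges by Lemma \ref{extension}. Each $x^k$ converges in
$\ell^1$, so \eqref{gap} persists by Fatou's lemma. If $F(x^k)=0$, then all the
$S_j$ vanish and $x^k=0$. Since $\sum mp|\xi_{mp}|^2\ge2$, the right side of
\eqref{gap} is positive.

(2) For $Y=JX$ we have $\xi_{mp}=2a_m\ov{a_p}$. Put $\nu_m=m|a_m|^2$, so that
$\sum\nu_m=1$. Keep the term $k=0$ in Lemma \ref{formula}, and use \eqref{half}
for $k\ge1$. Passing to the limit as before, we get
$K(X,JX)\ge\sum_{m,q}\beta_{mq}\nu_m\nu_q$, where
\[
\beta_{mm}=5m,\qquad
\beta_{mq}=\beta_{qm}=2m\Bigl(\frac q{m+q}+\frac{m+q}q\Bigr)+1\quad(m<q).
\]
All these coefficients exceed $5$, except $\beta_{11}=5$. If
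$a\in\mathbb{C}e_m$, then only $k=0$ contributes and $K(X,JX)=5m$. This
proves (2).

(3) The set of planes spanned by trigonometric polynomials is connected, and
$K$ is unbounded on it by the last formula. It remains to show that the infimum
is $1$. Fix $a$ of degree $d$, and take $b=\sum_{l<p\le2l}e_p$ with $l>d$. Then
$\la a,b\ra=0$, so the curvature of the plane is
\[
\frac{\sum\epsilon_kM_k(x^k)}{\sum\epsilon_kN_k(x^k)}.
\]
We have $x^k=(ia_m)$ for $l\le k\le2l-d$. At most $2d$ other diagonals are
nonzero, and they contribute $O(l)$ to each sum. As $l\to\infty$, the terms
linear in $k$ dominate, and the curvature tends to
\[
\frac{2\sum(2j-1)|S_j|^2}{\sum j|a_j|^2}=1+\frac{\sum j|U_j|^2}{\sum j|a_j|^2}.
\]
Here $S_j$ and $U_j$ are formed from $(a_m)$, and the equality is \eqref{par}
with $w_j=j$. Choose $a_j=(-1)^j(2d-2j+1)$ for $j\le d$. Then
$S_j=(-1)^j(d+1-j)$ and $|U_j|=1$ for $j\le d$, so the limit is $1+O(d^{-2})$.
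\end{proof}

\section{Vertical Integrals over Teichm\"uller Spaces}

In this section $\Gamma$ is an arbitrary Fuchsian group.

\subsection{The square of $\kappa$}
For $w,z\in\Delta$ define
\[
G(w,z)=\frac1\pi\Bigl(\frac{1+t}{1-t}\log\frac1t-2\Bigr),\qquad
t=\Bigl|\frac{z-w}{1-\ov wz}\Bigr|^2 .
\]
This kernel is positive, symmetric and M\"obius invariant. Up to a constant it
is the resolvent kernel used in \cite{W86,TT}, and \eqref{kernel} below is a
form of their formula for the Chern form. We include the short verification.

\begin{theorem}\label{square}
For every $Q\in A_\infty(\Delta,\Gamma)$,
\[
\frac12\iint\limits_{\Gamma\bk\Delta}g_w(Q)\,dA_H(w)=\|Q\|_{WP}^2
\]
in $[0,\infty]$. Thus $\kappa_1$ converges exactly on $\cH(\Gamma)$, where it
equals $\omega_{WP}$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{kernel}
g_w(Q)=\iint\limits_\Delta G(w,z)h_Q(z)\,dA_H(z).
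\end{equation}
By invariance we may take $w=0$. The claim then follows, in polar coordinates,
from
\[
\int_0^1t^{m-2}\Bigl(\frac{1-t^2}4\log\frac1t-\frac{(1-t)^2}2\Bigr)dt
=\frac m{(m^3-m)^2},\qquad m\ge2 .
\]
Also
\[
\iint\limits_\Delta G(w,z)\,dA_H(w)
=4\Bigl[\frac{t\log(1/t)}{(1-t)^2}-\frac1{1-t}\Bigr]_0^1=2 .
\]
Integrate \eqref{kernel} over $w$ in a fundamental domain, and split $\Delta$
into translates of that domain. Since $h_Q$ is $\Gamma$-invariant, Tonelli's
theorem shows that the result is $2\|Q\|_{WP}^2$.
\end{proof}

\subsection{Thin parts}
By the Margulis lemma and the classification of elementary Fuchsian groups (see
\cite{BP,Be}), there is an absolute constant $\vep\in(0,1]$ with the following
property. For every $z$, the elements of $\Gamma$ that move $z$ by at most
$\vep$ generate a cyclic or infinite dihedral group.

Let $H$ be a maximal cyclic subgroup of $\Gamma$ of order at least $3$,
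possibly infinite. Choose a holomorphic coordinate $\zeta=u+iv$ in which a
generator of $H$ is $\zeta\mapsto\zeta+1$ and the hyperbolic metric is
$\rho(v)|d\zeta|$, with
\[
\rho=\frac\ell{\cos\ell v},\qquad\rho=\frac1v,\qquad
\rho=\frac\alpha{\sinh\alpha v}
\]
in the hyperbolic, parabolic and elliptic cases respectively. Here $\ell$ is
the translation length and $\alpha=2\pi/|H|$. In the elliptic case $\zeta$ is
multivalued, and the fixed point is $v=\infty$.

Put $\cU_H=\{\rho<\vep\}\subset\Delta$. The closures in $\Delta$ of these sets
are pairwise disjoint. Indeed, both generators would move a common point by at
most $\vep$. As neither is an involution, they would lie in one cyclic group.

Call $H$ \emph{short} if it is hyperbolic with $\ell<\vep/2$. In that case let
$r_H$ be the distance to its axis. Then $\rho=\ell\cosh r_H$, and
\[
\cU_H=\{\sinh r_H<W_H\}\supset\{r_H\le1\},\qquad
W_H=\sqrt{\vep^2\ell^{-2}-1}\ge\frac\vep{2\ell}>1 .
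\]
Write $Q\,dz^2=q(\zeta)\,d\zeta^2$ with $q=\sum_mq_me^{2\pi im\zeta}$, and let
$q_H$ be the linear functional $Q\mapsto q_0$.

\begin{lemma}\label{pointwise}
Let $Q\in\cH(\Gamma)$ with $\|Q\|_{WP}=1$. Then
\[
h_Q\le C+C\sum_{H\ \mathrm{short},\ q_H(Q)\ne0}
\frac{W_H}{\cosh^4r_H}\,\mathbf 1_{\cU_H}.
\]
\end{lemma}

\begin{proof}
Suppose first that $z$ lies in no $\cU_H$. A nontrivial element of a group $H$
as above moves $z$ by a distance $d$ with
$\sinh(d/2)\ge\rho(z)/\pi\ge\vep/\pi$, by the displacement formulas
\cite[Theorem 7.35.1]{Be}. Thus every element of order greater than $2$ moves
$z$ by more than $\vep/2$. The product of two distinct involutions is
hyperbolic, so at most one involution moves $z$ by less than $\vep/4$. Hence
the disc of radius $\vep/8$ about $z$ maps at most two-to-one to
$\Gamma\bk\Delta$. The mean value inequality gives $h_Q(z)\le C$.

Now consider $\cU_H$, where $h_Q=|q|^2\rho^{-4}$. By the first step, $|q|\le C$
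on its boundary. In the parabolic and elliptic cases $q\to0$ as $v\to\infty$,
because $h_Q$ is bounded, so $q_m=0$ for $m\le0$. Let $\delta$ be the Euclidean
distance from $\zeta$ to the boundary of the strip or half-plane
$\{\rho<\vep\}$. Cauchy's estimates for $\delta\ge1$ and the maximum principle
for $\delta\le1$ give
\[
|q_0|\le C,\qquad|q-q_0|\le Ce^{-2\pi\delta}.
\]
In the three cases $(\rho'/\rho)^2$ equals $\rho^2-\ell^2$, $\rho^2$ and
$\rho^2+\alpha^2$. Since $\alpha\le2\pi/3$, this is less than $\pi^2$ on
$\cU_H$. Therefore $\rho\ge\vep e^{-\pi\delta}$, and
\[
h_Q\le C+2|q_0|^2\rho^{-4}\quad\text{on }\cU_H .
\]

If $H$ is not short, then $q_0=0$ or $\rho\ge\vep/2$, and we are done. Let $H$
be short. By disjointness, an element of $\Gamma$ that identifies two points of
$\cU_H$ preserves the axis of $H$. So $H\bk\cU_H\to\Gamma\bk\Delta$ is at most
two-to-one, and
\[
2\ge|q_0|^2\int_{\rho<\vep}\rho^{-2}dv
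\ge|q_0|^2\ell^{-3}\int_{-1}^1\frac{dr}{\cosh^3r}.
\]
Thus $|q_0|^2\rho^{-4}\le C\ell^{-1}\cosh^{-4}r_H\le CW_H\cosh^{-4}r_H$.
\end{proof}

\begin{remark}
The splitting of $Q$ into its constant Fourier mode and a bounded remainder
follows Wolpert \cite{W12} and Bridgeman and Wu \cite{BW}, who treat surfaces
of finite area without torsion.
\end{remark}

We write $|\cU|$ for the Euclidean area of a set $\cU\subset\Delta$.

\begin{lemma}\label{collar}
If $H$ is short and $0\notin\cU_H$, then
\[
\iint\limits_{\cU_H}\frac{W_H}{\cosh^4r_H}\,dxdy\le C\,|\cU_H| .
\]
\end{lemma}

\begin{proof}
Map $\Delta$ onto the upper half-plane, with coordinate $\zeta=u+iv$, so that
the axis becomes $u=0$ and the origin becomes $\zeta_0=s+i$ with $s\ge0$. Then
\[
\sinh r_H=\frac{|u|}v,\qquad\cosh r_H=\frac{|\zeta|}v,\qquad
dxdy=\frac{4\,dudv}{|\zeta-\ov{\zeta_0}|^4},
\]
and $s\ge W_H>1$. Both $|\zeta|$ and $|\zeta-\ov{\zeta_0}|$ are at least $v$,
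and the larger is at least $s/2$. Hence
\[
\iint\limits_\Delta\frac{dxdy}{\cosh^4r_H}
\le\iint\limits_{\mathbb C}\frac{4\,dudv}{\max(|\zeta|,s/2)^4}
=\frac{32\pi}{s^2}.
\]
On the other hand, put $t=s/W_H\in[1,s]$. The square $s-t<u<s$, $t<v<2t$ lies
in $\cU_H$, and $|\zeta-\ov{\zeta_0}|^2\le10t^2$ on it. So
$|\cU_H|\ge1/(25t^2)\ge W_H/(25s^2)$.
\end{proof}

\subsection{Higher powers of $\kappa$}

\begin{theorem}\label{eigen}
Let $E\subset\cH(\Gamma)$ be a subspace of dimension $n$, let $w\in\Delta$, and
let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $g_w|_E$. Then
\[
\lambda_j\le\frac C{j^2},\qquad2\le j\le n .
\]
\end{theorem}

\begin{proof}
Conjugating $\Gamma$ by $\gamma_w$, we may assume $w=0$. For an integer $N\ge1$
put $D_N=\{|z|\le1-1/N\}$. Let $E_N\subset E$ be defined by the conditions
\[
a_m=0\quad(2\le m\le N),\qquad
q_H(Q)=0\quad(H\text{ short},\ \cU_H\cap D_N\ne\emptyset).
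\]
For $N=1$ there is at most one condition. In general, each $\cU_H$ that occurs
here contains a hyperbolic disc of radius $1$ inside the hyperbolic
$2$-neighborhood of $D_N$. These discs are disjoint, and the neighborhood has
hyperbolic area at most $CN$. So $E_N$ has codimension at most $AN$ in $E$,
where $A$ is an absolute positive integer.

For $m\ge2$ we have
\[
(m^3-m)^2\int_{1-1/m}^1r^{2m-3}(1-r^2)^4dr\ge cm .
\]
Integrating in polar coordinates, we conclude that
\[
g_0(Q)\le C\iint\limits_{\Delta\setminus D_N}h_Q\,dxdy,\qquad Q\in E_N .
\]
Sum this over an orthonormal basis $(Q_i)$ of $E_N$. At each point,
$\sum_ih_{Q_i}$ is the maximum of $h_Q$ over the unit vectors of $E_N$. It
therefore obeys the bound of Lemma \ref{pointwise}, with the sum taken over the
short $H$ such that $\cU_H\subset\Delta\setminus D_N$. For these $H$, Lemma
\ref{collar} applies. As the $\cU_H$ are disjoint,
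\[
\tr(g_0|_{E_N})\le C|\Delta\setminus D_N|+C\sum_H|\cU_H|
\le C|\Delta\setminus D_N|\le\frac CN .
\]
By Cauchy's interlacing theorem, the case $N=1$ gives $\lambda_2\le C$, and the
general case gives $\sum_{j>AN}\lambda_j\le C/N$. Hence
$\lambda_j\le C/N^2$ for $j\ge2AN$. Take $N=\lfloor j/(2A)\rfloor$ if $j\ge2A$,
and use $\lambda_j\le\lambda_2$ otherwise.
\end{proof}

\begin{theorem}\label{powers}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For every Fuchsian group $\Gamma$ and every $n\ge1$, the integral
defining $\kappa_n$ converges absolutely on $\cH(\Gamma)$. On every complex
$n$-plane $E\subset\cH(\Gamma)$,
\[
0<\kappa_n\le\frac{C^n}{(n!)^2}\,\omega_{WP}^n .
\]
\item If $\Gamma$ is trivial and $E$ is spanned by $1,z,\dots,z^{n-1}$, then
$\kappa_n\ge c^n(n!)^{-2}\omega_{WP}^n$ on $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The form $g_w$ is positive definite. Bounding $\lambda_1$ by the trace and
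the other eigenvalues by Theorem \ref{eigen}, we get
\[
0<\det(g_w|_E)\le\frac{C^{n-1}}{(n!)^2}\tr(g_w|_E).
\]
By Theorem \ref{square}, the integral of $\tr(g_w|_E)$ over $\Gamma\bk\Delta$
is $2n$. Now \eqref{det} gives the inequality, after enlarging $C$. The
Cauchy-Schwarz inequality in $\bigwedge^n\cH(\Gamma)$ then gives absolute
convergence on arbitrary arguments.

(2) Polar coordinates give
\[
\iint\limits_\Delta h_Q\,dxdy
=\frac{3\pi}2\sum_{m\ge2}\frac{m^2-1}{(m+2)(m+3)}\,m|a_m|^2 .
\]
So $g_w(Q)$ is comparable to $\iint_\Delta h_Q\circ\gamma_w\,dxdy$, with
absolute constants. For $|w|\le\frac12$ the Jacobian of $\gamma_w$ is bounded
above and below, whence $g_w\ge cg_0$. For trivial $\Gamma$ we have
$\|Q\|_{WP}^2=\frac\pi2\sum(m^3-m)|a_m|^2$, so the eigenvalues of $g_0|_E$ are
$2/(\pi j(j+2))$, $1\le j\le n$. Thus $\det(g_w|_E)\ge c^n(n!)^{-2}$ for
$|w|\le\frac12$, and \eqref{det} finishes the proof.
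\end{proof}

\appendix
\section{Extension of the Curvature Tensor to $\cT(1)$}

For $X=a+\ov a$ put
\[
a^{(j)}=\sum_{m\ge j}a_me^{im\theta},\qquad
\|X\|_*=\sup_{j\ge1}j^{7/8}\|a^{(j)}\|_{L^4(d\theta/2\pi)} .
\]
A Zygmund vector field is H\"older continuous of every exponent $\beta<1$.
Jackson's approximation theorem and the $L^4$ boundedness of the Riesz
projection \cite{Zyg} then give $\|a^{(j)}\|_{L^4}=O(j^{-\beta})$. Hence every
tangent vector of $\cT(1)$ at the origin is the limit of its Fourier partial
sums in the norm $\|\cdot\|_*$.

\begin{lemma}\label{extension}
For trigonometric polynomials,
\[
|(R(X,Y)Y',X')|\le C\|X\|_*\|Y\|_*\|X'\|_*\|Y'\|_* .
\]
Consequently the curvature tensor has a unique $\|\cdot\|_*$-continuous
extension to the tangent space of $\cT(1)$.
\end{lemma}

\begin{proof}
Formula \eqref{polar} is the polarization of the positive quadratic form
$\frac12\sum\epsilon_kM_k$. By the Cauchy-Schwarz and triangle inequalities, it
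suffices to prove $\sum_{k\ge0}M_k(y^k)\le C$, where $y^k_m=a_m\ov{b_{m+k}}$
and $\|X\|_*=\|Y\|_*=1$. Let $S_j^k$ and $T_j^k$ be the tail sums of $y^k$.

For $k\ge l\ge0$, the number $S_j^k$ is the Fourier coefficient of index $-k$
of $a^{(j)}\ov{b^{(j+l)}}$. By the inequalities of Bessel and H\"older,
\[
\sum_{k\ge l}|S_j^k|^2\le j^{-7/4}(j+l)^{-7/4}.
\]
Taking $l=0$, and then summing over $l\ge1$, we obtain
\[
\sum_k|S_j^k|^2\le j^{-7/2},\qquad\sum_kk|S_j^k|^2\le Cj^{-5/2}.
\]
Since $T_j^k=jS_j^k+\sum_{i>j}S_i^k$, Minkowski's inequality gives
$\sum_k|T_j^k|^2\le Cj^{-3/2}$. So the two series in \eqref{squares}, summed
over $k$, are at most $C\sum_jj^{-3/2}$.

For the integral in \eqref{squares}, write
\[
\sum_mm^2y_m^kt^m=\sum_jT_j^k\phi_j(t),\qquad\phi_j(t)=jt^j-(j-1)t^{j-1}.
\]
We have $\int_0^1\phi_j^2\,dt/t=1/(4j-2)$. Using $t^k\le1$ and Minkowski's
inequality once more, we bound the sum of the integrals over $k$ by
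$C\bigl(\sum_jj^{-3/4}j^{-1/2}\bigr)^2<\infty$.
\end{proof}

\end{document}
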